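# Selective removal of spin impurities from a quadrupole trap for dual-species condensation of $^{41}$K and $^{87}$Rb

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how to remove $^{87}$Rb atoms in the $|2,1\rangle$ state from a magnetic quadrupole while sparing the $|2,2\rangle$ atoms of both $^{87}$Rb and $^{41}$K. These impurities cause severe potassium losses on the hybrid-trap route to a dual-species Bose-Einstein condensate, and the existing microwave cleaning methods need a nonzero field minimum. Our sequence transfers them to $|1,-1\rangle$ on the two-photon clock line and then ejects them with a microwave sweep. We derive a bound on the impurity number and a parameter-free expression for their production by Majorana spin flips. For the trap of Burchianti *et al.*, with the evaporation paused at 30 μK, the impurity fraction is at most about 1.3%, against about 10% measured without cleaning. The work is theoretical.

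## I. INTRODUCTION

Degenerate mixtures of $^{41}$K and $^{87}$Rb [1] combine a large mass ratio with tunable interactions [2]. They have been used to form heteronuclear droplets [3] and have been produced in orbit [4]. Burchianti *et al.* [5] obtained two-component condensates of more than $10^5$ atoms in a hybrid trap, in which a magnetic quadrupole feeds an optical potential [6]. More recently, Piest *et al.* [7] reported a record flux on an atom chip, with $2\times10^4$ atoms per species every 2.3 s. In both experiments K is sympathetically cooled by Rb, with the two species in $|F,m\rangle=|2,2\rangle$. In both, the K number is limited by spin-exchange collisions with stray Rb atoms in $|2,1\rangle$.

In a trap with a bias field, these atoms can be removed by an additional microwave tone [1,7–9]. The method fails in a quadrupole, where the field vanishes at the center. For this reason Campbell *et al.* [8] moved their mixture to an Ioffe trap. Burchianti *et al.* instead accepted an impurity fraction of about 10%, and lost more than 90% of their K during the magnetic evaporation. They also left open which process produces the impurities.

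In this paper we give a cleaning method that needs no bias field. It uses the two-photon transition $|2,1\rangle\leftrightarrow|1,-1\rangle$, well known from trapped-atom spectroscopy [10], which to our knowledge has not been applied to this problem. We show that each 10 ms cycle ejects an impurity from the body of the cloud with probability above 0.37. We also calculate the Majorana rate into each Zeeman sublevel. This extends the spin-1 cross sections of Alarcón *et al.* [11] to any stretched state, and fixes the prefactor that is fitted in Refs. [5,12,13]. The advance concerns the cooling method. We report no experiment, and so claim neither a larger condensate than Ref. [5] nor a higher flux than Ref. [7].

Section II defines the model. Section III presents the cleaning sequence and derives its selectivity and efficiency. Section IV treats the production of impurities. Section V gives the resulting purity and estimates the K losses, and Section VI concludes.

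## II. TRAP AND MODEL

We take the parameters of Ref. [5] at the end of the microwave evaporation, where spin flips are most frequent. The field is $\mathbf B=G\mathbf r$, with $G=b\,\mathrm{diag}(-\tfrac12,-\tfrac12,1)$ and $b=155$ G/cm. We write $\mathbf B=B\mathbf n$ with $|\mathbf n|=1$. The temperature $T=30$ μK defines the field scale $B_T=k_BT/\mu_B=0.447$ G. Gravity enters through $\epsilon=Mg/\mu_Bb=0.098$, where $M$ is the Rb mass.

With $\gamma=\mu_B/2\hbar=2\pi\times0.70$ MHz/G and $\omega_L=\gamma B$, the Rb energies are

$$E_{2,m}=\hbar(\omega_0+m\omega_L),\qquad E_{1,m}=-\hbar m\omega_L, \tag{1}$$

where $\omega_0$ is the hyperfine frequency. Besides $|2,2\rangle$, only $|2,1\rangle$ and $|1,-1\rangle$ are trapped. These two states share the same potential, and we call both of them impurities.

The evaporation knife is a tone at $\omega_0+3\gamma B_k$, with $B_k\simeq2.5$ G. It also drives $|2,1\rangle\to|1,1\rangle$ at $B_a=3B_k/2\simeq3.8$ G, which marks the edge of the impurity cloud.

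An oscillating field $B_d\,\mathbf e\cos\omega t$ adds the term $4\hbar\gamma B_d\,\mathbf e\cdot\mathbf S\cos\omega t$, where $\mathbf S$ is the electron spin. Within $F=2$ one has $4\mathbf S=\mathbf F$, and within $F=1$ one has $4\mathbf S=-\mathbf F$. Between the two manifolds,

$$\langle2,m+1|4S_+|1,m\rangle=\sqrt{(m+2)(m+3)},\qquad |\langle2,-2|4S_-|1,-1\rangle|=\sqrt{12}. \tag{2}$$

If $\theta$ is the angle between $\mathbf e$ and $\mathbf n$, a one-photon step with $\Delta m=\pm1$ has amplitude $\tfrac14\hbar\gamma B_d\sin\theta$ times the matrix element of $4S_\pm$.

We treat the atomic motion classically. A resonance with Rabi frequency $\Omega$, crossed at detuning rate $\alpha$, transfers the atom with the Landau-Zener probability $1-\exp(-\pi\Omega^2/2\alpha)$ [14]. We neglect collisions during these crossings and during the flight of an ejected atom. We do not assume that the trapped impurities are thermal.

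## III. SELECTIVE REMOVAL OF THE IMPURITIES

First, we identify the only transition out of $|2,1\rangle$ that can be singled out by its frequency. By Eq. (1), the line $|1,m'\rangle\leftrightarrow|2,m\rangle$ lies at $\omega_0+(m+m')\omega_L$. A tone resonant with $|2,1\rangle\to|1,1\rangle$ at field $B$ is therefore resonant with $|2,2\rangle\to|1,1\rangle$ at $2B/3$. For $|2,1\rangle\to|1,0\rangle$ the same happens at $B/3$. Transitions within $F=2$ are shared with $|2,2\rangle$ at the same field. Hence, in a trap with minimum field $B_0$, a single tone is selective only where $B<3B_0$. In a quadrupole this region is empty. A uniform polarization does not help, because $\mathbf n$ takes every direction.

The remaining final state is $|1,-1\rangle$. Beyond the linear approximation, this line is shifted from $\omega_0$ by [10]

$$\Delta(B)/2\pi\simeq-4.50\ \mathrm{kHz}+(0.431\ \mathrm{kHz/G^2})\,(B-3.23\ \mathrm G)^2. \tag{3}$$

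It stays within 4.5 kHz of $\omega_0$ over the whole cloud, whereas the lines of $|2,2\rangle$ lie at least $\omega_L$ above $\omega_0$. Moreover, all one-photon hyperfine lines of $|1,-1\rangle$ lie below $\omega_0$, where $|2,2\rangle$ has none.

We therefore choose a field $B_c=4.2$ G just outside the impurity cloud, set $\omega_c=3\gamma B_c=2\pi\times8.8$ MHz, and repeat the following cycle with period $t_c=10$ ms.

- **Step A (0.4 ms).** A microwave field of amplitude $B_\mu$ is held at $\omega_0-\omega_c$. A parallel radio-frequency (rf) field of amplitude $B_r$ is applied at $\omega_r=\omega_c+\delta$, and $\delta/2\pi$ is swept from $-25$ to $25$ kHz. This exchanges $|2,1\rangle$ and $|1,-1\rangle$.
- **Step B (0.4 ms).** With the rf off, the microwave is swept from $\omega_0-\omega_c$ up to $\omega_0-2\pi\times0.3$ MHz. This transfers $|1,-1\rangle$ to the antitrapped state $|2,-2\rangle$.
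- **Step C (9.2 ms).** Both fields are off while the transferred atoms leave.

The fields are switched smoothly. The microwave phase is random in each cycle, so that only populations matter. The polarization axes of steps A and B are drawn independently and uniformly from the sphere, which can be done with three orthogonal sources per field.

**Selectivity.** In step A, a process of any order supplies a net frequency $\omega_0-\omega_c+n\omega_r$ between the manifolds, or $n\omega_r$ within one of them, with $n$ an integer. A transition out of $|2,2\rangle$ requires $\omega_0+k\omega_L$ with $1\le k\le3$, or $k\omega_L$ with $1\le k\le4$. Inside the knife $4\omega_L\lesssim0.8\,\omega_c$, so the only solution is the hyperfine one with $n=1$ and $k\omega_L=\delta$. At two-photon order $k\geq2$, which requires $B<0.02$ G. Step B contains no resonance of $|2,2\rangle$.

Level shifts and switching transients likewise matter only within a few hundredths of a gauss from the zero. A fraction of order $10^{-4}$ of the coolant is affected there in each cycle, compared with $4\times10^{-3}$ for the Majorana flips. For $^{41}$K, whose hyperfine splitting is 254 MHz, the microwave is far from resonance. The rf meets its Zeeman resonance only at $B\gtrsim3B_c=28B_T$, well outside the cloud.

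**Efficiency.** Two second-order paths lead from $|1,-1\rangle$ to $|2,1\rangle$. The path through $|1,0\rangle$ has matrix elements $-\sqrt2$ and $\sqrt6$, and energy defect $\hbar(\omega_L+\omega_r)$. The path through $|2,0\rangle$ has matrix elements $\sqrt2$ and $\sqrt6$, and energy defect $\hbar(\omega_L-\omega_r)$. Their sum gives

$$\Omega_A=\frac{\sqrt{12}}{8}\gamma^2B_\mu B_r\sin^2\theta\left|\frac1{\omega_L-\omega_r}-\frac1{\omega_L+\omega_r}\right|=\frac{\Omega_0\sin^2\theta}{1-\omega_L^2/\omega_r^2},\qquad \Omega_0=\frac{\sqrt3\,\gamma^2B_\mu B_r}{2\omega_r}. \tag{4}$$

The paths add because the two manifolds have opposite $g$ factors. Thus $\Omega_A\ge\Omega_0\sin^2\theta$ throughout the cloud, even as $B\to0$.

In step B, the first line met by a $|1,-1\rangle$ atom is the one to $|2,-2\rangle$, at $\omega_0-3\omega_L$. By Eq. (2) its Rabi frequency is $\sqrt3\,\gamma B_\mu\sin\theta$. The state $|2,-2\rangle$ has no other microwave line, so the rest of the sweep leaves it unchanged.

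Let $\alpha_A$ and $\alpha_B$ be upper bounds on the two detuning rates. Since $c=\cos\theta$ is uniformly distributed for every $\mathbf n$, the transfer probabilities are at least

$$P_A=1-\int_0^1e^{-\Lambda_A(1-c^2)^2}dc,\qquad P_B=1-\int_0^1e^{-\Lambda_B(1-c^2)}dc, \tag{5}$$

with $\Lambda_A=\pi\Omega_0^2/2\alpha_A$ and $\Lambda_B=3\pi\gamma^2B_\mu^2/2\alpha_B$.

We take $B_\mu=0.1$ G and $B_r=2$ G. The expansion parameter of Eq. (4) is then $(\gamma B_r/\omega_r)^2=0.025$, and $\Omega_0=2\pi\times9.6$ kHz. For an atom at rest, $\Lambda_A=7.3$ and $\Lambda_B=6.8$.

We call an impurity *addressed* in a given cycle if its trapped orbit satisfies $0.3\ \mathrm G\le B\le B_a$ and $|\dot{\mathbf B}|\le3\times10^3$ G/s during the two pulses. The speed limit covers kinetic energies up to $6.5\,k_BT$. The excluded core, where the lines overlap and $\mathbf n$ turns quickly, holds 0.5% of a thermal impurity cloud.

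For an addressed atom, the drive shifts the line (3) by less than 7 kHz, so the resonance stays inside the sweep. The shifted line has a slope below 14 kHz/G, so the motion adds at most 42% to the sweep rate in step A. In step B it adds $3\gamma|\dot B|$, which is at most 30%. Hence $\Lambda_A,\Lambda_B\ge5$, and Eq. (5) gives $P_A\ge0.75$ and $P_B\ge0.88$.

Step A is counterproductive for an atom that is already in $|1,-1\rangle$. To obtain a bound for both states, we apply the rf only with probability $w=1/(1+P_A)$. An atom in $|2,1\rangle$ then enters step B in $|1,-1\rangle$ with probability at least $wP_A$. An atom in $|1,-1\rangle$ does so with probability at least $1-w$, which is the same number. Every addressed impurity therefore ends in $|2,-2\rangle$ with probability at least

$$P=\frac{P_AP_B}{1+P_A}\ge0.377 . \tag{6}$$

**Escape.** The next cycle would reverse the transfer if the atom were still at $B\le B_c$. In $|2,-2\rangle$ it obeys $M\ddot{\mathbf r}=\mu_BG\mathbf n-Mg\hat{\mathbf z}$. Differentiating $B=|G\mathbf r|$ twice gives

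$$\ddot B=\frac{|\mathbf n\times G\dot{\mathbf r}|^2}{B}+\frac{\mu_Bb^2}{M}\left(\frac{1+3n_z^2}{4}-\epsilon n_z\right)\ge\frac{\mu_Bb^2}{M}\left(\frac14-\frac{\epsilon^2}{3}\right)\equiv a, \tag{7}$$

with $a=3.8\times10^5$ G/s$^2$. Suppose that $B(0)\le B_a$ and $B(t)\le B_c$, and let $B$ take its minimum on $[0,t]$ at $t_0$. Equation (7) implies $B(0)\ge at_0^2/2$ and $B(t)\ge a(t-t_0)^2/2$. It follows that

$$t\le\sqrt{2B_a/a}+\sqrt{2B_c/a}<9.2\ \mathrm{ms}. \tag{8}$$

Whatever its initial velocity, the atom is outside $B_c$ at the end of step C, and its free flight never brings it back.

## IV. SPIN FLIPS IN THE MAGNETIC TRAP

In this section we calculate how fast the impurities are produced. The Majorana rate is usually written as $\chi(\hbar/M)(\mu b/k_BT)^2$ [15], where $\mu$ is the magnetic moment and $\chi$ is fitted. For a thermal gas in the stretched state of a spin $F$, we find that the rate of flips by $k$ sublevels is

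$$\Gamma_k=\frac{3F}{8\pi k}\,(1-\epsilon^2)^2\,\frac{\hbar}{M}\left(\frac{\mu b}{k_BT}\right)^2,\qquad k=1,\dots,2F. \tag{9}$$

Here $\mu=\hbar\gamma F$ replaces $\mu_B$ in the definitions of $B_T$ and $\epsilon$.

To derive Eq. (9), we use $\mathbf B$ itself as the coordinate. Flips occur at $B\lesssim(|\dot{\mathbf B}|/\gamma)^{1/2}\approx0.03B_T$. This region is about 1 μm in size, much smaller than the cloud and much larger than the de Broglie wavelength. An atom therefore crosses it on a straight line $\mathbf B=\mathbf B_\perp+\mathbf ut$, where $\mathbf u=G\mathbf v$ and $\mathbf B_\perp\cdot\mathbf u=0$.

A spin 1/2 on this line flips with probability $p=\exp(-\pi\gamma B_\perp^2/2u)$. A stretched spin $F$ behaves as $2F$ independent spins 1/2 [14]. Since $d^2B_\perp=(2u/\gamma)\,|dp|/p$, the cross section for a flip by $k$ sublevels is

$$\sigma_k=\frac{2u}{\gamma}\binom{2F}{k}\int_0^1p^{k-1}(1-p)^{2F-k}dp=\frac{2u}{\gamma k}. \tag{10}$$

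The Boltzmann factor $\exp[-(B+\epsilon B_z)/B_T]$ integrates to $8\pi B_T^3/(1-\epsilon^2)^2$. The inverse of this volume is the probability density $\rho_0$ at the zero. We also have $\langle u^2\rangle=(k_BT/M)\,\mathrm{Tr}\,G^2=3b^2k_BT/2M$. Inserting these values into $\Gamma_k=\rho_0\langle u\sigma_k\rangle$ gives Eq. (9). Because the flux is weighted by $u^2$, the flipped atoms have the energy distribution $E^{3/2}e^{-E/k_BT}$, with mean $2.5\,k_BT$.

For $F=1$, Eq. (10) reproduces the cross sections of Ref. [11] once it is converted to real space and averaged over directions. Equation (9) then gives $\chi=9/16\pi=0.18$. The measured values are 0.14 for Na [12] and 0.16 for Rb [13], and the measured mean energy is $2.8\,k_BT$ [12]. For $F=2$, the untrapped channels $k=2,3,4$ give $\chi=13/16\pi=0.26$, compared with 0.21(5) in Ref. [5].

The channel $k=1$ does not appear as a direct loss, yet it carries $12/25$ of all flips into $|2,1\rangle$. At 30 μK,

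$$\Gamma_1=0.21\ \mathrm{s^{-1}},\qquad \sum_k\Gamma_k=0.43\ \mathrm{s^{-1}}. \tag{11}$$

As a consistency check, let $T$ fall linearly from 300 to 30 μK during the 4.5 s ramp of Ref. [5], and let the knife remove both states at the same fractional rate. The accumulated impurity fraction is then $\int\Gamma_1dt\simeq0.21\times4.5\times(30/300)\simeq0.09$. Majorana flips alone are thus sufficient to account for the observed 10%.

Dipolar relaxation is weaker at this stage. Its rate coefficient is at most $2\times10^{-14}$ cm$^3$/s [5]. We assume $N=5\times10^7$ Rb atoms, in line with the reported hundredfold reduction. The cloud volume is $V=32\pi(B_T/b)^3=2.4\times10^{-6}$ cm$^3$ and the mean density is $N/8V$, so the dipolar rate is at most about 0.05 s$^{-1}$.

## V. PURITY OF THE MIXTURE

Let $R$ be the rate at which Rb atoms leave $|2,2\rangle$ other than by evaporation, plus the rate at which evaporated or ejected atoms are recaptured as impurities. Our main result is that the mean number of addressed impurities at the time of the pulses, averaged over many cycles, obeys

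$$N_{\rm imp}\le\frac{R\,t_c}{P}<R\times27\ \mathrm{ms}. \tag{12}$$

The bound holds for any production mechanism and any distribution of the impurity orbits.

To prove it, we follow one of the atoms counted in $R$. Let $J$ be the number of cycles in which it is an addressed impurity, up to its ejection. The random choices are new in each cycle. By Eqs. (6) and (8), each of these cycles therefore ejects the atom with probability at least $P$, whatever its history. Hence $\mathrm{Prob}(J>j)\le(1-P)^j$ and $\langle J\rangle\le1/P$. Over $n$ cycles, the sum of the addressed populations is at most the sum of $J$ over all such atoms. Its mean is at most $(N_0+Rnt_c)/P$, where $N_0$ counts those present initially. Dividing by $n$ and taking $n$ large gives Eq. (12). The same argument shows that five cycles remove at least 90% of the impurities that remain addressed.

With the evaporation paused, we count every Majorana flip as an impurity, because step B can also trap atoms that are on their way out. Adding dipolar relaxation and the flips caused by the pulses gives $R/N\lesssim0.43+0.05+0.01=0.49$ s$^{-1}$. The impurity fraction then satisfies

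$$f=N_{\rm imp}/N\lesssim1.3\%, \tag{13}$$

almost eight times below the value measured in Ref. [5]. Of this, less than 0.6% comes from atoms that Majorana flips send directly to $|2,1\rangle$. The fraction also no longer grows with the holding time.

Two effects can raise $R$. First, an ejected atom may be delayed by a collision, or may cross an rf-assisted resonance at $B\ge2B_c$ during step A. If it returns with probability $q$, Eq. (13) is divided by $1-q$. We expect $q\lesssim0.1$, since the rf is on for at most 4% of the time and a collision leaves the atom in the same repulsive potential. Second, when the knife is on, evaporated atoms can be recaptured by the knife itself [16] or by our pulses. We have not calculated this rate. If one in ten were recaptured at an evaporation rate of 4 s$^{-1}$, the bound would become 2.4%.

The rest of this section is an estimate and not a bound. The K loss rate by spin exchange is $\Gamma_{\rm se}=\beta fON/V$. Here $\beta$ is the rate coefficient, which we take equal for the two impurity states, and $O=\langle e^{-B/B_T}\rangle$ is averaged over the impurities. Without gravity, thermal impurities have $O=1/27$. Matching the value $\Gamma_{\rm se}\approx2$ s$^{-1}$ found in Ref. [5] for $f=0.1$ gives $\Gamma_{\rm se}\approx540\,fO$ s$^{-1}$. For thermal impurities, Eq. (13) then corresponds to 0.26 s$^{-1}$.

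Freshly flipped atoms overlap more strongly with K. To describe this opposite limit, we let them oscillate on straight lines through the center. The ratio $s$ of potential to total energy is then distributed as $ds/(2\sqrt{1-s})$. Averaging $e^{-2sE/k_BT}$ over the energy distribution of Sec. IV gives

$$O=\int_0^1\frac{ds}{2\sqrt{1-s}\,(1+2s)^{5/2}}=\frac5{27}. \tag{14}$$

For these atoms it is better to apply the rf in every cycle. If they are always addressed, the mean numbers of cycles $\nu$ and $\nu'$ needed from $|2,1\rangle$ and $|1,-1\rangle$ satisfy

$$\nu=1+(1-P_A)\nu+P_A(1-P_B)\nu',\qquad \nu'=1+P_A\nu+(1-P_A)(1-P_B)\nu'. \tag{15}$$

The solution is $\nu=1/P_A+2(1-P_B)/P_B=1.6$. The mean fraction is $f=\Gamma_1t_c(\nu-\tfrac12)\approx0.23\%$, which gives $\Gamma_{\rm se}\approx0.23$ s$^{-1}$.

In both limits, each flipped atom also spends about $B_T/u\approx0.4$ ms in the K cloud on its way out, which adds about 0.1 s$^{-1}$. We therefore expect $\Gamma_{\rm se}$ to fall from 2 s$^{-1}$ to 0.3–0.4 s$^{-1}$. This is below the Majorana flip rate of $^{41}$K itself, which is 0.9 s$^{-1}$ by Eq. (9).

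## VI. CONCLUSIONS

We have shown that the field zero of a quadrupole does not prevent the selective removal of Rb $|2,1\rangle$ atoms. The two-photon clock line is the only transition whose frequency separates them from the coolant, and a microwave sweep below the hyperfine frequency completes the ejection. Within the semiclassical model we have derived the ejection probability (6), the production rates (9) and the bound (12). The fivefold reduction of the spin-exchange loss is an estimate, and the gain in condensed atoms remains to be measured.

The pulses are stronger than those normally used for evaporation, and a hotter cloud requires a proportionally larger rf frequency and amplitude. The performance degrades slowly, however: halving $B_r$ still gives $P\ge0.26$. The same sequence should also be useful in plugged quadrupoles, and in Ioffe traps at fields above $3B_0$, which a single tone cannot clean selectively.
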